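# An embedding theorem for subshifts with arbitrary stabilizers over amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krieger described the subsystems of a mixing $\mathbb Z$-shift of finite type in terms of entropy and periodic points. The known extensions to other groups assume that the group is abelian, or that it acts freely on the subshift to be embedded. We remove both assumptions. Over every finitely generated amenable group we prove a relative embedding theorem for targets with the map extension property. Over virtually polycyclic groups we obtain necessary and sufficient conditions for an embedding of a subsystem to extend. For abelian groups these differ from the conditions stated by Meyerovitch by a compatibility requirement, and an example over $\mathbb Z^2$ shows that this requirement cannot be omitted.

## 1. Introduction and statement of the main results

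Krieger showed that entropy and periodic points are the only obstructions to embedding a subshift properly in a mixing shift of finite type (SFT).

**Theorem 1.1** (Krieger [10]). *Let $Y$ be an infinite mixing $\mathbb Z$-SFT. A $\mathbb Z$-subshift $X$ is isomorphic to a proper subshift of $Y$ if and only if $h(X)<h(Y)$ and, for each $n$, $X$ has at most as many points of least period $n$ as $Y$.*

Throughout, a *map* between subshifts is a continuous equivariant function, and an *embedding* is an injective map.

Krieger's theorem has been carried to other groups in two directions. The first assumes that the action on $X$ is free. It began with Lightwood's work on $\mathbb Z^2$ [11] and led to the following result.

**Theorem 1.2** (Bland [2]). *Let $G$ be a countable amenable group with the comparison property. Let $X$ be a free $G$-subshift and $Y$ a strongly irreducible SFT on which $G$ acts faithfully. If $h(X)<h(Y)$ and there is a map $X\to Y$, then $X$ embeds in $Y$.*

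Bland and McGoff [3] gave conditions for such a map to exist. Glasner and Liu [8] recently proved that every countably infinite amenable group has the comparison property.

The second direction is due to Meyerovitch [12]. He allows arbitrary stabilizers, takes the group to be abelian, and asks that $Y$ have the *map extension property* (Definition 4.1). Poirier and Salo [14] studied this property over general groups. Meyerovitch's proof is an induction over quotient groups. Over a general group there is no such induction, because stabilizers need not be normal.

We work with Schreier graphs in place of quotient groups. For $H\le G$ let $X_{[H]}$ be the set of points of $X$ fixed by $H$, regarded as configurations on $G/H$. For finite $T\subseteq G/H$ let $\mathcal L_T(X_{[H]})$ be the set of their restrictions to $T$. Put
$$h(X_{[H]})=\sup_{(T_n)}\ \limsup_{n\to\infty}\frac{\log|\mathcal L_{T_n}(X_{[H]})|}{|T_n|},$$
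where the supremum is over Følner sequences in $G/H$. If $H$ has finite index, let $X_H$ be the finite set of points with stabilizer exactly $H$. We state the case of a full shift first.

**Theorem 1.3.** *Let $G$ be a finitely generated amenable group, $X$ a $G$-subshift, and $Y=A^G$ with $|A|\ge2$. The following are equivalent.*

1. *There is an embedding $\rho:X\to Y$ with $\rho(X_{[H]})\ne Y_{[H]}$ for every $H$ of infinite index.*
2. *We have $h(X_{[H]})<\log|A|$ for every $H$ of infinite index, and $|X_H|\le|Y_H|$ for every $H$ of finite index.*

For general $X$ and $Y$, call a subgroup $H$ of infinite index *critical* if $X_{[H]}\neq\emptyset$ and some Følner sequence $(T_n)$ in $G/H$ satisfies
$$|\mathcal L_{T_n}(X_{[H]})|\ge e^{-o(|T_n|)}\,|\mathcal L_{T_n}(Y_{[H]})|.$$
For normal $H$, the inequality says that the $G/H$-subshift $X_{[H]}$ has at least the entropy of $Y_{[H]}$. Write $\operatorname{Ker}(Y_{[H]})$ for the subgroup fixing every point of $Y_{[H]}$. Our main result is the following.

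**Theorem 1.4.** *Let $G$ be a finitely generated amenable group. Let $Z\subseteq X$ and $Y$ be $G$-subshifts, where $Z$ may be empty and $Y$ has the map extension property. Let $\hat\rho:Z\to Y$ be an embedding. Let $\mathcal S$ be the closure of $\{\operatorname{stab}(x):x\in X\setminus Z\}$ in the space of subgroups, and $\mathcal S_\infty$ the set of its members of infinite index. Assume that*
$$Y_{[H]}\ne\emptyset\quad\text{and}\quad\operatorname{Ker}(Y_{[H]})=H\qquad\text{for all }H\in\mathcal S.\tag{K}$$
*Then $\hat\rho$ extends to an embedding $\rho:X\to Y$ with $\rho(X_{[H]})\neq Y_{[H]}$ for all $H\in\mathcal S_\infty$ if and only if*

1. *$|X_H|\le|Y_H|$ for every $H$ of finite index, and*
2. *no member of $\mathcal S_\infty$ contains a critical subgroup.*

Condition (K) is automatic for full shifts with at least two symbols. Over virtually polycyclic groups we can dispense with both (K) and the properness requirement. Let $X_{\rm crit}$ and $Y_{\rm crit}$ be the unions of the sets $X_{[H]}$ and $Y_{[H]}$ over all critical $H$.

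**Theorem 1.5.** *Let $G$ be virtually polycyclic, let $Z\subseteq X$ and $Y$ be $G$-subshifts, and suppose that $Y$ has the map extension property. An embedding $\hat\rho:Z\to Y$ extends to an embedding of $X$ if and only if*

1. *$|X_H|\le|Y_H|$ for every $H$ of finite index,*
2. *the stabilizer of each point of $X$ is the stabilizer of a point of $Y$, and*
3. *some isomorphism $X_{\rm crit}\to Y_{\rm crit}$ agrees with $\hat\rho$ on $Z\cap X_{\rm crit}$.*

*When (2) holds, finitely many critical subgroups, each with normalizer of finite index, suffice in these unions.*

For abelian groups, [12, Theorem 1.4] asks for an isomorphism $X_{[H]}\to Y_{[H]}$ for each critical $H$ separately. Proposition 10.1 shows that this is not sufficient, even for $Y=\{0,1\}^{\mathbb Z^2}$ and $Z=\emptyset$. Thus Theorem 1.5 corrects that statement as well as extending it to non-abelian groups. Groups that are not finitely generated, including all countable abelian groups, are treated by restriction to finitely generated subgroups in Proposition 9.2.

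Over general amenable groups we characterize only the embeddings that are proper in the sense of Theorem 1.4. Our results also do not contain Theorem 1.2, whose targets are more general.

**Structure of the paper:** Section 2 fixes notation. Section 3 proves selection theorems for clopen graphs, which replace the marker lemma. Section 4 draws consequences from the map extension property, and Section 5 proves necessity. In Section 6 we encode $X$ up to sparse side information, in a way that tolerates errors. Section 7 constructs marker patterns and treats finite orbits. In Section 8 we use the tolerated errors to write down the side information, which proves Theorems 1.3 and 1.4. Section 9 proves Theorem 1.5, and Section 10 gives the example.

**A remark on the relation to Glasner and Liu's work:** The main step of [8] is that $3a\le 2b$ implies $a\le b$ in the clopen type semigroup. Lemma 3.3 is a form of this result in which the matching follows prescribed edges, and Proposition 3.6 is a variant of their comparison theorem. We include proofs because we need these particular forms, and we claim no originality for them.

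## 2. Notation and definitions

### 2.1. Groups

Unless stated otherwise, $G$ is a finitely generated amenable group. Fix a finite symmetric generating set $S\ni e$. Put $B_n=S^n$ and $[n]=\{1,\dots,n\}$.

A $G$-set is a graph with an edge labelled $s\in S$ from $v$ to $sv$. Distances refer to this graph. For a finite subset $T$ let
$$\partial_nT=\{t\in T:B_nt\not\subseteq T\},\qquad\partial T=\partial_1T.$$
Both $|\partial_nT|$ and $|B_nT\setminus T|$ are at most $|B_n||\partial T|$. Nonempty finite sets $T_n$ form a *Følner sequence* if $|\partial T_n|=o(|T_n|)$. An amenable group has almost invariant finite sets in every nonempty set on which it acts.

The space $\operatorname{Sub}(G)\subseteq\{0,1\}^G$ of subgroups is compact. Subgroups of finite index are isolated, and there are finitely many of each index. Hence $\mathcal S_\infty$ is compact, and each of its neighbourhoods contains all members of $\mathcal S$ of large enough index.

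### 2.2. Subshifts

The shift action is $(gx)_k=x_{kg}$. The alphabets of $X$ and $Y$ are $A_X$ and $A$. For finite $F\subseteq G$, the patterns in $\mathcal L_F(Y)=\{y|_F:y\in Y\}$ are called *admissible*. For $y\in Y_{[H]}$ and $v=gH$ we write $vy=gy$.

A map $\psi:X\to A^G$ is determined by the continuous function $\psi_e(x)=\psi(x)_e$, and every continuous function $X\to A$ arises in this way.

Let $E,D$ be clopen subsets of a subshift. We call $E$ *$(F,\epsilon)$-sparse* if $|\{g\in F:gx\in E\}|\le\epsilon|F|$ for all $x$. We write $E\preceq cD$ if there is $R$ such that
$$|\{g\in J:gx\in E\}|\le c\,|\{g\in B_RJ:gx\in D\}|$$
for all $x$ and all finite $J\subseteq G$. Constants multiply along chains of such relations, and add when we take unions on the left. Double counting gives
$$B_nE\preceq|B_n|\,E,\qquad\text{and}\qquad E\preceq\epsilon\,F^{-1}E\ \text{ if $E$ is $(F,\epsilon)$-sparse.}\tag{2.1}$$

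## 3. Markers in the domain: clopen graphs

A *stack* over a subshift $W$ is a clopen subset of $W\times I$, with $I$ finite. A *transport* is a function between stacks of the form $(w,i)\mapsto(\gamma w,j)$, where $\gamma\in G$ and $j$ are locally constant in $(w,i)$.

The domain of a transport splits into finitely many clopen pieces, each carried homeomorphically onto a clopen set. So the size of a fibre is locally constant, and the points in the fibres can be numbered continuously. The pairs of distinct points in a common fibre again form a stack.

A *clopen graph* consists of a stack of vertices, a stack of edges, and two transports giving the ends of each edge. Loops and multiple edges are allowed.

**Lemma 3.1.** *In a loopless clopen graph, every clopen independent set extends to a clopen maximal independent set. If the degrees are at most $\Delta$, there is a continuous proper colouring with $\Delta+1$ colours, and the edges split into $2\Delta$ clopen matchings.*

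*Proof.* Every vertex has an independent clopen neighbourhood, so the vertices split into finitely many independent clopen sets. Treat these in turn, greedily, as in Krieger's marker lemma. For the last claim, colour the graph that joins distinct edges with a common end. ∎

**Lemma 3.2.** *For all $\ell$ and $\beta>0$ there is $a$ with the following property. Let $\Omega\subseteq W$ be a clopen set of points whose orbits have more than $a$ elements. Then there is a clopen $V\subseteq\Omega$ such that $\Omega\subseteq B_aV$, and $B_\ell V$ is $(F,\beta)$-sparse whenever $|B_aF|\le2|F|$.*

*Proof.* Take $n\ge\max(\ell,2|B_\ell|/\beta)$ and $a=2n$. Choose locally constant $g_1,\dots,g_n:\Omega\to B_n$ such that the points $g_1(w)w,\dots,g_n(w)w$ are distinct for each $w$. Join $w$ to $w'$ whenever $(w,i)\ne(w',j)$ and $g_i(w)w=g_j(w')w'$. This is a loopless clopen graph.

A clopen maximal independent set $V$ satisfies $\Omega\subseteq B_aV$. For each $w$, the function $(g,i)\mapsto g_i(gw)g$ is injective on $\{g:gw\in V\}\times[n]$. Hence
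$$|\{g\in F:gw\in B_\ell V\}|\le|B_\ell|\,|\{g\in B_\ell F:gw\in V\}|\le|B_\ell|\,|B_aF|/n\le\beta|F|.\qquad∎$$

Each edge gives two opposite *arcs* $a$ and $\bar a$. The degree of a vertex is the number of arcs starting there. A *choice* on a set of vertices continuously assigns to each of them an arc starting there, so that no two assigned arcs are opposite.

**Lemma 3.3** (cf. [8]). *In every clopen graph, the set $V_3$ of vertices of degree at least three admits a choice.*

*Proof.* Call a clopen set $U$ of vertices *settled* if $U\cap V_3$ has a choice whose arcs end in $U$. Suppose that $U$ is settled, $U'$ is clopen, and $U'\cap V_3$ has a choice whose arcs end in $U\cup U'$. Then $U\cup U'$ is settled: use the first choice on $U$ and the second on $U'\setminus U$.

Let $K$ be the compact set of vertices that lie in no settled set. Every compact set disjoint from $K$ lies in a settled set, so it suffices to show that $K$ is empty. Clearly $K\subseteq V_3$. If an arc enters a settled set from outside, then so do all nearby arcs, and its starting point is not in $K$. Thus $K$ is a union of components. We claim:

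$(*)$ *No nonempty relatively clopen $K'\subseteq K$ has a choice whose arcs end in $K'$.*

Otherwise, extend the assignment of arcs continuously to a clopen $U'\subseteq V_3$ with $U'\cap K=K'$. Delete from $U'$ the vertices whose arc is opposite to an assigned arc. They form a clopen set missing $K'$. The ends of the remaining arcs that fall outside $U'$ form a compact set missing $K$. So $U'$ lies in a settled set, a contradiction.

Label each arc $a$ by a locally constant $\gamma(a)\in G$, so that $a$ leads from $(w,i)$ to some $(\gamma(a)w,j)$ and $\gamma(\bar a)=\gamma(a)^{-1}$. All walks below are non-backtracking. The *position* of a walk $a_1,\dots,a_n$ is $(\gamma(a_n)\cdots\gamma(a_1),j)$, where $j$ is the $I$-coordinate of its last vertex. Call a nontrivial walk from $(w,i)$ *null* if its position is $(e,i)$. A null walk is closed, and all walks near it are null.

Suppose that $K$ contains a null walk. Among the null walks in $K$ of that length, take one with the most distinct vertices. All nearby walks in $K$ then have the same coincidences among their vertices. A shortest closed subwalk of it is a cycle with distinct vertices and no two opposite arcs. As the walk ranges over a small clopen neighbourhood among walks in $K$, these cycles give a choice that contradicts $(*)$.

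So $K$ has no null walk. Hence the walks from any $v\in K$ form a tree whose nodes have distinct positions. Choose a finite $F\subseteq G$ with $|F\cap\gamma^{-1}F|>\frac23|F|$ for every label $\gamma$, and order $F\times I$. For $g\in F$, multiply all positions on the right by $g$ and consider the finite subtree of walks from $v$ that stay in $F\times I$. Let $g$ vote for the first arc of the walk with least position in this subtree, and abstain if that walk is trivial.

The votes are locally constant on $K$. So we can continuously assign to each $v\in K$ an arc with at most $|F|/3$ votes. If $g$ and $\gamma(a)g$ both lie in $F$, they define the same subtree, seen from the two ends of $a$. Then $g$ votes for $a$, or $\gamma(a)g$ votes for $\bar a$. Hence $a$ and $\bar a$ together have more than $\frac23|F|$ votes, and they are not both assigned. We have found a choice on $K$, so $K=\emptyset$ by $(*)$. ∎

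The next proof uses the splicing argument of Ghaffari et al. [7].

**Lemma 3.4.** *Let $O\to V$ be a transport whose fibres all have at least $d$ points, and let a clopen matching on $O$ be given. Some clopen subset of $O$ contains no matched pair and meets every fibre in at least $(d-5)/2$ points.*

*Proof.* We first show that every clopen graph has a clopen orientation with at least $(\deg v-5)/2$ edges leaving each vertex $v$. We use induction on the maximal degree. If it is at most five, there is nothing to prove.

At each vertex of degree at least six, take two disjoint triples of arcs. Apply Lemma 3.3 with each triple detached to a vertex of its own. This selects an arc from each triple, with no two selected arcs opposite. In the original graph, replace the two edges selected at $v$ by one edge joining their far ends. Every degree that was at least six drops by two. Orient the new graph by induction and undo the replacements. Each such $v$ gains one outgoing edge, as required.

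Now regard the matched pairs as the edges of a graph on $V$, and orient it in this way. Keep the tail of every pair and all unmatched points. ∎

If the fibres initially have at least $6\cdot2^j$ points, they are still nonempty after $j$ applications of Lemma 3.4. Applying this to the matchings from Lemma 3.1 gives the following.

**Proposition 3.5.** *Let $O$ carry a loopless clopen graph with degrees at most $\Delta$. Let $O\to V$ be a transport whose fibres have at least $6\cdot4^\Delta$ points. Then some clopen independent set meets every fibre.*

**Proposition 3.6.** *If $E\preceq\frac1{24k}D$, there is an injective transport $E\times[k]\to D$.*

*Proof.* Let $R$ be as in the definition of $\preceq$, and take $F$ with $|B_RF|\le2|F|$. Choose injections
$$\iota_w:\{g\in F:gw\in E\}\times[k]\times[24]\to\{g\in B_RF:gw\in D\}$$
that are locally constant in $w$. Let $O$ be the stack of all $(w,g,i,j)$ with $(g,i,j)$ in the domain of $\iota_w$.

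The transport $(w,g,i,j)\mapsto(gw,i)$ to $E\times[k]$ has fibres of size $24|F|$. The transport $(w,g,i,j)\mapsto\iota_w(g,i,j)w$ to $D$ has fibres of size at most $2|F|$. Take $n$ with $2|F|\le2^n\le4|F|$. Pair up the points in each fibre over $D$, leaving at most one unpaired, and apply Lemma 3.4. After $n$ such steps, each fibre over $D$ has at most one point and each fibre over $E\times[k]$ is nonempty. Select one point in each of the latter. ∎

## 4. The map extension property and repair maps

**Definition 4.1** ([12]). Write $X\rightsquigarrow Y$ if $Y_{[\operatorname{stab}(x)]}\ne\emptyset$ for all $x\in X$. A subshift $Y$ has the *map extension property* if, whenever $X\rightsquigarrow Y$,every map into $Y$ from a possibly empty subshift of $X$ extends to $X$.

Full shifts have this property. So do SFTs with a safe symbol: extend the local rule arbitrarily, and then overwrite all inadmissible windows with the safe symbol.

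**Definition 4.2.** A *repair map* for $Y$ is a map $\mathsf R:A^G\times Y\to Y$ with $\mathsf R(y',y)=y'$ for all $y',y\in Y$.

The map extension property provides a repair map, because $A^G\times Y\rightsquigarrow Y$. This is a variant of the retractions of [12] and the gluing maps of [14]. It also provides a map $\phi_0:X\to Y$ under (K), or under condition (2) of Theorem 1.5. These are the only two consequences of the property that we use.

Fix $\mathsf R$ and a coding window $B_r$ for it, with $r\ge1$. Then
$$\mathsf R(u,y)_e=u_e\quad\text{whenever }u|_{B_r}\text{ is admissible.}\tag{4.1}$$
In particular, $Y$ is an SFT with window $B_r$.

**Lemma 4.3.**

- *(a) For $y,y'\in Y_{[H]}$ and $D\subseteq G/H$, some point of $Y_{[H]}$ agrees with $y'$ on $D$ and with $y$ off $B_{2r}D$.*
- *(b) An open set that meets $Y_{[H]}$ meets every nonempty $Y_{[H']}$ with $H'$ close enough to $H$.*
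- *(c) If there is a map $\phi_0:X\to Y$, then every map into $Y$ from a subshift of $X$ extends to $X$.*

*Proof.* (a) Take $\mathsf R(u,y)$, where $u$ equals $y'$ on $B_rD$ and $y$ elsewhere.

(b) Let $y\in Y_{[H]}$ and $n\ge1$. For $H'$ close to $H$, the pattern $y|_{B_{n+r}}$ extends to an $H'$-fixed $u\in A^G$. For any $y'\in Y_{[H']}$, the point $\mathsf R(u,y')\in Y_{[H']}$ agrees with $y$ on $B_n$.

(c) Extend the given map to a map $\psi:X\to A^G$, and take $\mathsf R(\psi,\phi_0)$. ∎

We call the operation in (a) *gluing $y'$ into $y$ on $D$*. We also need to glue patterns into maps.

**Definition 4.4.** A *family of requests* is a stack over $X$, together with a locally constant assignment to each $o=(x,i)$ of a finite *shape* $F_o\subseteq G$ and a pattern $p_o\in\mathcal L_{B_rF_o}(Y)$. For each $g\in B_rF_o$, the request $o$ *demands* the symbol $p_o(g)$ at $gx$. Two requests *clash* if they demand different symbols at one point. We require that no request clash with itself.

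This requirement is open in $x$, and it holds if $p_o$ is the restriction of a point of $Y_{[\operatorname{stab}(x)]}$. So, by compactness, to construct a family it is enough to find a suitable pattern for each $o$ separately. The conflicting pairs of demands are the edges of a loopless clopen graph on the requests.

A clopen independent set of requests can be *granted* in any map $\psi:X\to Y$. Define $u:X\to A^G$ by letting $u_e$ be the demanded symbol where there is one, and $\psi_e$ elsewhere. By (4.1), the map $\psi'=\mathsf R(u,\psi)$ satisfies $\psi'(x)|_{F_o}=p_o|_{F_o}$ for each granted request $o=(x,i)$. Moreover, $\psi'_e=\psi_e$ outside the union of the sets $B_{2r}F_ox$.

## 5. Critical subgroups and necessity of the conditions

**Lemma 5.1.** *Let $Y'\subseteq Y_{[H]}$ be nonempty and let $T\subseteq G/H$ be finite. Suppose that $B_{2r}D_1,\dots,B_{2r}D_n$ are disjoint subsets of $T$ of size at most $b$, and that $\mathcal L_{D_i}(Y')\ne\mathcal L_{D_i}(Y_{[H]})$ for each $i$. Then*
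$$|\mathcal L_T(Y_{[H]})|\ge(1+|A|^{-b})^n\,|\mathcal L_T(Y')|.$$

*Proof.* Given $J\subseteq[n]$ and $p\in\mathcal L_T(Y')$, extend $p$ to a point of $Y'$. On each $D_i$ with $i\in J$, glue in a pattern that $Y'$ omits. The resulting pattern on $T$ determines $J$, and determines $p$ up to $|A|^{b|J|}$ possibilities. Sum over $J$. ∎

**Proposition 5.2.** *Let $\rho:X\to Y$ be an embedding.*

- *(a) If $H$ has infinite index and $\rho(X_{[H]})=Y_{[H]}\ne\emptyset$, then $H$ is critical.*
- *(b) Let $\mathcal K\subseteq\operatorname{Sub}(G)$ be closed and conjugation invariant, with $\rho(X_{[H]})\neq Y_{[H]}$ for all $H\in\mathcal K$. Then no member of $\mathcal K$ contains a critical subgroup.*

*Proof.* Embeddings preserve stabilizers, so $\rho(X_{[H]})=\rho(X)\cap Y_{[H]}$. Both $\rho$ and its inverse have finite coding windows. Hence, along any Følner sequence, the pattern counts of $X_{[H]}$ and $\rho(X_{[H]})$ agree up to a factor $e^{o(|T_n|)}$. This gives (a).

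For (b), Lemma 4.3(b) and compactness give a clopen set $N$ that misses $\rho(X)$ and meets $Y_{[H]}$ for every $H\in\mathcal K$. Say $N$ depends on the coordinates in $B_j$. If $H'\le H\in\mathcal K$, then $\rho(X_{[H']})$ omits a pattern of $Y_{[H']}$ on every ball of radius $j$ in $G/H'$. For a fixed $c>0$, every set $T$ with small relative boundary contains at least $c|T|$ disjoint balls of radius $j+2r$. By Lemma 5.1, $H'$ is not critical. ∎

Taking $\mathcal K=\mathcal S_\infty$ shows that condition (2) of Theorem 1.4 is necessary. Condition (1) is clearly necessary.

For sufficiency we need pattern counts that depend only on a finite graph.

**Definition 5.3.** A *tile* is a nonempty finite subset $T$ of a $G$-set, with its induced labelled graph.

- $\mathcal X(T)$ is the set of patterns $t\mapsto f(t)_e$, where $f:T\to X$ satisfies $f(st)=sf(t)$ along the edges of $T$.
- $\mathcal Y(T)$ is the set of $p\in A^T$ such that $(p(gt))_{g\in B_r}$ is admissible for every $t\notin\partial_rT$.

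For $T\subseteq G/H$, these sets contain $\mathcal L_T(X_{[H]})$ and $\mathcal L_T(Y_{[H]})$ respectively. If $Y_{[H]}\neq\emptyset$ and the $T_i$ are disjoint subsets of $T$, then (4.1) gives
$$|\mathcal L_T(Y_{[H]})|\ge\prod_i|A|^{-|\partial_rT_i|}\,|\mathcal Y(T_i)|.\tag{5.1}$$

**Lemma 5.4.** *Let $T_n\subseteq G/H_n$ be tiles with $Y_{[H_n]}\neq\emptyset$, $|\partial T_n|=o(|T_n|)$ and*
$$|\mathcal X(T_n)|\ge e^{-o(|T_n|)}\,|\mathcal L_{T_n}(Y_{[H_n]})|.$$
*Suppose that the law of the stabilizer of a uniformly chosen point of $T_n$ converges to a measure $\theta$ carried by subgroups of infinite index. Then $\theta$ is conjugation invariant, and every set of full $\theta$-measure contains a critical subgroup.*

*Proof.* Invariance follows from the Følner condition. All the measures involved are carried by the closed set $\{H:Y_{[H]}\ne\emptyset\}$, and we work on this set.

For each $k$ we partition $G/H$ at random, using min-wise hashing [5]. Take a finite $F\subseteq G$ with $|Fs\triangle F|\le2^{-k}|F|/|S|$ for all $s\in S$. For $v\in G/H$ put
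$$A_v=\{(z,i):1\le i\le|\{g\in F:gv=z\}|\}.$$
Then $|A_v|=|F|$ and $|A_v\triangle A_{sv}|\le|Fs\triangle F|$. Give the pairs $(z,i)$ independent uniform labels. Put $v$ and $v'$ in the same part if $A_v$ and $A_{v'}$ have the same element of least label. The parts have bounded diameter, and each vertex lies on the boundary of its part with probability at most $2^{-k}$.

Let $T$ be the part containing the base coset, and let $b_k(H)=\mathbb E(|\partial T|/|T|)$. This function is locally constant. Averaging over $T_n$ gives $\int b_k\,d\theta\le2^{-k}$. So $b_k\to0$ almost everywhere.

Let $\mathcal X_R(T)$ be the set of restrictions to $T$ of patterns in $\mathcal X(B_RT)$, and put
$$\varphi_{k,R}(H)=\mathbb E\,\frac{\log|\mathcal X_R(T)|-\log|\mathcal Y(T)|+|\partial_rT|\log|A|}{|T|}.$$
These functions are locally constant and uniformly bounded above; the value $-\infty$ is allowed. The parts whose $R$-neighbourhoods lie in $T_n$ cover all but $o(|T_n|)$ of its points. Use them to bound $|\mathcal X(T_n)|$ from above and, by (5.1), to bound $|\mathcal L_{T_n}(Y_{[H_n]})|$ from below. Taking logarithms and expectations, and letting $n\to\infty$, we get $\int\varphi_{k,R}\,d\theta\ge0$.

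By compactness, $\mathcal X_R(T)$ decreases to $\mathcal L_T(X_{[H]})$ as $R\to\infty$. So $\varphi_k=\lim_R\varphi_{k,R}$ also has nonnegative integral.

Suppose that $H$ has infinite index and is not critical. Then there is $\eta>0$ such that $|\mathcal L_T(X_{[H]})|\le e^{-\eta|T|}|\mathcal Y(T)|$ whenever $|\partial T|\le\eta|T|$. If also $b_k(H)\to0$, it follows that $\limsup_k\varphi_k(H)<0$. By Fatou's lemma, this cannot hold for almost every $H$. ∎

## 6. Partial tilings and error-correcting codes

In Sections 6–8 we assume (K), (1) and (2) of Theorem 1.4. If $\mathcal S_\infty=\emptyset$, then $\mathcal S$ and $X\setminus Z$ are finite, and (1) lets us extend $\hat\rho$ orbit by orbit. So we also assume $\mathcal S_\infty\ne\emptyset$.

Call a subgroup $H$ *$R$-small* if, for each conjugate $H'$ of $H$, the set $H'\cap B_R$ is contained in a member of $\mathcal S_\infty$.

**Lemma 6.1.** *There are $\eta>0$ and $R_0$ such that*
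$$|\mathcal X(T)|\le e^{-\eta|T|}\,|\mathcal L_T(Y_{[H]})|$$
*whenever $H$ is $R_0$-small, $Y_{[H]}\neq\emptyset$, and $T\subseteq G/H$ is a tile with $|\partial T|\le\eta|T|$.*

*Proof.* Otherwise take counterexamples with $\eta=1/n$ and $R_0=n$, and pass to a limit measure $\theta$. Since $\mathcal S_\infty$ is compact, $\theta$ is carried by subgroups of members of $\mathcal S_\infty$. Lemma 5.4 then contradicts (2). ∎

The next two lemmas take the place of the convex geometry in [12]. Let $\mathcal E$ be a submodular function on the finite subsets of $G$, with $\mathcal E(\emptyset)=0$. Call $J$ *tight* if it minimizes $\mathcal E$ among its own subsets. Adding a tight set never increases $\mathcal E$, because
$$\mathcal E(J'\cup J)\le\mathcal E(J')+\mathcal E(J)-\mathcal E(J'\cap J)\le\mathcal E(J').\tag{6.1}$$
The first lemma is an application of Petridis's argument [13].

**Lemma 6.2.** *For every finite $K\ni e$ and every $\delta>0$ there is a finite $F_*\ni e$ such that, for every clopen set $U$, the set $\Omega=F_*U$ satisfies $K\Omega\setminus\Omega\preceq\delta\,\Omega$.*

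*Proof.* The function $\mathcal E(J)=|KJ|-(1+\delta)|J|$ is submodular and invariant under right translation. By amenability it takes a negative value. So there is a tight set $F_*$ containing $e$. By (6.1), $|KF_*J_0\setminus F_*J_0|\le\delta|F_*J_0|$ for every finite $J_0$.

Given $x$ and $J$, take $J_0=\{g:gx\in U,\ KF_*g\cap J\neq\emptyset\}$. Every $g\in J$ with $gx\in K\Omega\setminus\Omega$ lies in $KF_*J_0\setminus F_*J_0$. Every $g\in F_*J_0$ satisfies $gx\in\Omega$ and lies within bounded distance of $J$. ∎

**Lemma 6.3.** *Let $f$ be a locally constant real function on a subshift $W$, and let $c,\delta>0$. There is a clopen set $V$ such that every invariant probability measure $\mu$ satisfies*
$$c\,\mu(SV\setminus V)+\int_Vf\,d\mu\le\min\Big\{0,\int f\,d\mu\Big\}+\delta.$$

*Proof.* The function $\mathcal E_w(J)=c|SJ\setminus J|+\sum_{g\in J}f(gw)$ is submodular, and $\mathcal E_{gw}(J)=\mathcal E_w(Jg)$. Take $F$ with $c|SF\setminus F|\le\delta|F|$. Let $J(w)$ minimize $\mathcal E_w$ among subsets of $F$, chosen locally constant in $w$. Put $V=\{gw:w\in W,\ g\in J(w)\}$.

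Fix $w$ and a finite $\Phi\subseteq G$. The sets $J_g=J(gw)g$ are tight for $\mathcal E_w$. Let $D=\bigcup_{g\in\Phi}J_g=\{d_1,\dots,d_n\}$. The function $m(B)=\min_{J\subseteq B}\mathcal E_w(J)$ is submodular and nonincreasing, and $m(D)=\mathcal E_w(D)$ by (6.1).

We now argue as in the proof of Shearer's inequality. Put
$$m_i=m(\{d_1,\dots,d_i\})-m(\{d_1,\dots,d_{i-1}\})\le0.$$
Submodularity gives $m(J_g)\ge\sum_{d_i\in J_g}m_i$, and each $d_i$ lies in at most $|F|$ of the sets $J_g$. Therefore
$$\mathcal E_w(D)\le\frac1{|F|}\sum_{g\in\Phi}m(J_g)\le\frac1{|F|}\sum_{g\in\Phi}\min\{0,\mathcal E_{gw}(F)\}.$$
Let $\Phi$ run through a Følner sequence. Then $D$ differs from $\{g\in\Phi:gw\in V\}$ in $o(|\Phi|)$ elements, uniformly in $w$. Integrate, divide by $|\Phi|$, and pass to the limit. ∎

Let $X^{>n}$ be the open invariant set of points of $X\setminus Z$ whose orbits have more than $n$ elements. The next proposition encodes $X$ in $Y$ up to sparse side information $\zeta$. The decoding ignores the symbols on a prescribed sparse set $P$. It is essential that $\beta$ and $\Sigma$ do not depend on $\epsilon$, and that $n$ and $F$ do not depend on $P$ or $\Omega$.

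**Proposition 6.4.** *There are $\beta\in(0,1)$ and a finite set $\Sigma\ni0$ such that, for every finite nonempty $F_0\subseteq G$ and every $\epsilon>0$, there are integers $n_1,n$ and a finite nonempty $F\subseteq G$ with the following property.*

*For every $(F_0,\beta)$-sparse clopen $P\subseteq X$ and every clopen $\Omega\subseteq X$ contained in $X^{>n_1}$, there are a map $\psi:X\to Y$ and a continuous $\zeta:X\to\Sigma$ such that:*

- *(i) the set $\{x\in\Omega:\zeta(x)\ne0\}$ is $(F,\epsilon)$-sparse;*
- *(ii) if $\zeta(gx)=\zeta(gx')$ for all $g\in B_n$, and $\psi(x)_g=\psi(x')_g$ for all $g\in B_n$ with $gx,gx'\notin P$, then $x_e=x'_e$.*

*Proof.* **Codes.** Choose $\beta$ so that, for every $j$, Hamming balls of radius $8\beta j$ in $A^j$ have at most $e^{\eta j}$ points. Call a connected tile *good* if $|\mathcal X(T)|\le e^{-\eta|T|}|\mathcal Y(T)|$. Fix one representative $T$ of each isomorphism class of good tiles, and a root in it. The greedy Gilbert–Varshamov argument gives $c_T:\mathcal X(T)\to\mathcal Y(T)$ such that the images of distinct patterns differ in more than $8\beta|T|$ places.

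**An auxiliary subshift.** Take $R>\max(R_0,4/\epsilon)$ and $q=2|B_R|+1$. Let $\Lambda$ consist of the $\lambda\in[q]^G$ such that, for every $g$,
$$\{h\in B_R:\lambda_{hg}=\lambda_g\}\ \text{ is contained in a member of }\mathcal S_\infty.\tag{6.2}$$
Let $\mathcal P$ consist of the $z\in\{0,1\}^G$ with at most $\beta|F_0|$ ones in each translate $F_0g$. Put
$$W=X\times\mathcal P\times\Lambda\ \subseteq\ \widetilde W=X\times\mathcal P\times[q]^G.$$
Each stabilizer $H$ of a point of $W$ is $R$-small, so it has index greater than $R/2$. It also satisfies $Y_{[H]}\neq\emptyset$.

**Labellings.** A *label* is either a blank or a quadruple $(T,p,D,t)$. Here $T$ is a representative, $p\in\mathcal X(T)$, $t\in T$, and $\partial_rT\subseteq D\subseteq T$ with $|D|\le4\beta|T|$.

Let $\tau$ assign labels to points. Call $w=(x,z,\lambda)$ *regular* if $\tau(w)=(T,p,D,t)$, $x_e=p(t)$, and the following holds. Whenever a word in $S$ of length at most $2|T|+r$, with product $g$, can be followed in $T$ from $t$ to $t'$, we have $\tau(gw)=(T,p,D,t')$, and $z_g=1$ implies $t'\in D$.

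Let $\zeta_\tau(w)$ record three things:

- whether $t$ is the root;
- which labels $s\in S$ have no edge leaving $t$;
- the symbol $x_e$, if $w$ is not regular.

A blank records only the symbol. The value $0$ means that $w$ is regular and $t$ is neither the root nor in $\partial T$. The set $\Sigma$ of possible values depends only on $S$ and $A_X$. Write $E_\tau=\{\zeta_\tau\neq0\}$.

**One measure.** Let $\mu$ be an invariant probability measure on $W$, and let $\delta<\epsilon/4$. The orbit relation of an amenable group action is, off a null set, an increasing union of Borel relations with finite classes [6]. So there is a Borel partition of almost all orbits into connected tiles whose boundaries have total measure less than $\delta^2$. The tiles with $|\partial T|>\delta|T|$ cover measure less than $\delta$. Label their points blank.

If $\delta$ is small, every other tile is good, by Lemma 6.1. Such a tile contains at most $\beta|F_0^{-1}T|$ points with $z_e=1$. For small $\delta$, these points and $\partial_rT$ together form a set $D$ of size at most $4\beta|T|$. Identify the tile with its representative in a Borel way. Label its points using $D$ and the pattern of symbols $x_e$. All these points are regular.

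Each such tile is either a whole orbit or has at least $1/\delta$ points. Hence
$$\mu(E_\tau)\le\delta+\delta^2+\max(\delta,2/R)<\epsilon.$$
The value $\zeta_\tau(w)$ depends on finitely many values of $\tau$. So, approximating $\tau$ almost everywhere, we obtain a locally constant labelling with $\mu(E_\tau)<\epsilon$.

**All measures.** By compactness there are locally constant labellings $\tau_1,\dots,\tau_j$ and $\epsilon'<\epsilon$ with $\min_i\mu(E_{\tau_i})\le\epsilon'$ for all invariant $\mu$. Let $n$ bound $2|T|+r$ for all the tiles they use.

Apply Lemma 6.3 to $f=1_{E_{\tau_2}}-1_{E_{\tau_1}}$ and $c=|B_n|$, with a new small $\delta$. Let $\tau$ equal $\tau_2$ on $V$ and $\tau_1$ elsewhere. If $w\notin B_n(SV\setminus V)$, then $B_nw$ lies inside $V$ or inside its complement. So, for all $\mu$,
$$\mu(E_\tau)\le\mu(E_{\tau_1})+\int_Vf\,d\mu+c\,\mu(SV\setminus V)\le\min\{\mu(E_{\tau_1}),\mu(E_{\tau_2})\}+\delta.$$
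Merging all the $\tau_i$ in this way gives one labelling $\tau$ with $\sup_\mu\mu(E_\tau)<\epsilon$. Limits of Følner averages are invariant measures, so $E_\tau$ is $(F,\epsilon)$-sparse in $W$ for some $F$.

Extend $\tau$ continuously to $\widetilde W$, with the same range. By compactness there is $l$ such that $|\{g\in F:gw\in E_\tau\}|\le\epsilon|F|$ for every $w\in\widetilde W$ satisfying (6.2) at all $g\in B_l$.

**Return to $X$.** Choose $n_1$ so that each member of $\mathcal S$ of index greater than $n_1$ agrees on $B_R$ with a member of $\mathcal S_\infty$. Let $P$ and $\Omega$ be given. On the compact set $B_lF^{-1}\Omega\subseteq X^{>n_1}$, choose a locally constant $x\mapsto H_x\in\mathcal S_\infty$ with $hx\ne x$ for all $h\in B_R\setminus H_x$. Join $x$ to each such $hx$, and colour this graph on $X$ with $q$ colours by Lemma 3.1.

The colouring and the indicator of $P$ define a map $x\mapsto w(x)\in\widetilde W$ with first coordinate $x$. For $x\in F^{-1}\Omega$, the point $w(x)$ satisfies (6.2) on $B_l$. So $\zeta(x)=\zeta_\tau(w(x))$ satisfies (i).

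Define $u:X\to A^G$ by $u_e(x)=c_T(p)(t)$ when $\tau(w(x))=(T,p,D,t)$, and by a fixed symbol at blanks. Put $\psi=\mathsf R(u,\phi_0)$.

**Proof of (ii).** If $w(x)$ is not regular, then $\zeta$ records $x_e=x'_e$. Otherwise both $w(x)$ and $w(x')$ are regular, with labels $(T,p,D,t)$ and $(T',p',D',t')$. Say $|T|\le|T'|$.

Since $\zeta$ records missing edges and roots, the same words of length at most $2|T|$ can be followed from $t$ and from $t'$, and the same ones reach the root. Suppose that two words of length at most $|T|$ reach the same vertex in one of the tiles. Continue both by a shortest path in $T$ from the end of the first word to the root. Both continuations reach the root in both tiles. So the two words reach the same vertex in the other tile as well. Following words therefore defines an isomorphism of rooted tiles taking $t$ to $t'$. A connected rooted labelled graph of this kind has no nontrivial automorphism, so $T=T'$ and $t=t'$.

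Let $t''\notin D\cup D'$ be reached from $t$ by a shortest word, with product $g$. Regularity gives $gx,gx'\notin P$. Together with (4.1), it also gives $\psi(x)_g=c_T(p)(t'')$ and $\psi(x')_g=c_T(p')(t'')$. So the two codewords differ in at most $8\beta|T|$ places. Hence $p=p'$ and $x_e=x'_e$. ∎

## 7. Marker patterns via ground states

Call a subshift of $Y$ *thin* if it contains no $Y_{[H]}$ with $H\in\mathcal S_\infty$. Call a clopen subset of $Y$ *available* if it meets every such $Y_{[H]}$. By Lemma 4.3(b), an available set also meets $Y_{[H]}$ for all $H\in\mathcal S$ of large enough finite index.

**Lemma 7.1.** *A thin subshift is disjoint from some available set, and is nowhere dense in each $Y_{[H]}$ with $H\in\mathcal S_\infty$. Finite subshifts, the subshift $\hat\rho(Z)$, and finite unions of thin subshifts are thin.*

*Proof.* Lemma 4.3(b) and compactness give the available set. Gluing a pattern from it far from the base coset gives nowhere density, and the claim about unions follows. If $Y_{[H]}$ were finite, then $H$ would be critical. The same holds if $Y_{[H]}\subseteq\hat\rho(Z)$, by Proposition 5.2(a) applied to $Z$. ∎

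**Lemma 7.2.** *There are $m$ and $n_0$ such that, if $H\in\mathcal S$ has finite or infinite index greater than $n_0$, then for all distinct $v,v'\in G/H$:*

- *(a) two points of $Y_{[H]}$ differ on $B_mv$;*
- *(b) some $y\in Y_{[H]}$ satisfies $(vy)|_{B_m}\ne(v'y)|_{B_m}$.*

*Proof.* For $H\in\mathcal S_\infty$ the set $Y_{[H]}$ is infinite. Lemma 4.3(b) and compactness give (a), with some radius $m_0$. If $v$ and $v'$ are at distance greater than $2m_0+2r$, then (b) follows from (a) by gluing on $B_{m_0}v$.

Otherwise $v'=hv$ with $h\in B_{2m_0+2r}$. The set $\{H'\in\mathcal S:h\notin H'\}$ is compact and contains $\operatorname{stab}(v)$. By (K), each of its members fixes a point $y\in Y$ with $hy\ne y$. By Lemma 4.3(b) and compactness, we can find such a point with the difference inside a fixed ball. ∎

Every $Y_{[H]}$ must contain a marker, while the markers together must omit a pattern of every $Y_{[H]}$. We arrange this by taking the markers to be near-minimizers of an energy. The count in Step 1 below resembles the complexity bound for indistinguishable asymptotic pairs in [1].

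**Lemma 7.3.** *For every available set $N$, there is a thin subshift that meets $N\cap Y_{[H]}$ for every $H\in\mathcal S_\infty$.*

*Proof.* Put $b=|B_{m+2r}|$, choose $j$ with $2^j>(bj)^2$, and let $k=j(2m+4r+1)$. Let $f:Y\to\mathbb R$ depend only on $y|_{B_k}$, with values on distinct patterns that are linearly independent over $\mathbb Q$. If $y,y'\in Y_{[H]}$ differ on a finite subset of $G/H$, put
$$\mathcal E_H(y,y')=\sum_{v\in G/H}\big(f(vy')-f(vy)\big).$$
For $\kappa\ge0$, call $(H,y)$ *$\kappa$-minimal* if $\mathcal E_H(y,y')\ge-\kappa$ for all such $y'$.

Since $Y$ is an SFT, a finite modification of $(H,y)$ can be copied to every nearby pair, with the same energy. So the $\kappa$-minimal pairs form a closed invariant set. Its projection to $Y$ is a subshift $Y(\kappa)$.

For $H\in\mathcal S_\infty$, fix a point of $Y_{[H]}$ and minimize the energy over its modifications in larger and larger balls. Any limit is $0$-minimal. Gluing a pattern of $N$ at the base coset changes the energy by at most a constant $\kappa$, independent of $H$. So $Y(\kappa)$ meets every $N\cap Y_{[H]}$. It remains to show that $Y(\kappa)$ is thin. Fix $H\in\mathcal S_\infty$.

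*Step 1: The points $y\in Y_{[H]}$ for which $(H,y)$ is not $\kappa$-minimal form a dense open set.*

Let $y\in Y_{[H]}$ and $v\in G/H$. The ball $B_kv$ contains $j$ disjoint balls of radius $m+2r$. Write their union as $D=Fv$, with $F\subseteq B_k$ and $|F|=|D|\le bj$. By Lemma 7.2(a), there are $2^j$ points $y'\in Y_{[H]}$ that agree with $y$ off $D$. At most $(bj)^2$ cosets $v'$ satisfy $Fv'\cap D\neq\emptyset$.

So for one of these $y'$, the pattern $(vy')|_F$ differs from $(v'y)|_F$ for every such $v'$. In passing from $y$ to $y'$, this pattern gains an occurrence and loses none. Hence the count of some $B_k$-pattern changes, and $\mathcal E_H(y,y')\ne0$.

Such energies take only finitely many values. Modifications in many widely separated balls, far from the base coset, can be made independently, and their energies add. Taking the alternative of higher energy in each ball gives a point near $y$ that is not $\kappa$-minimal.

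*Step 2: A comeagre set of points of $Y_{[H]}$ have stabilizer $H$.*

Let $h\notin H$. By B. H. Neumann's lemma, finitely many cosets of subgroups of infinite index do not cover $G$. So we can find $g$ with both $gH$ and $ghH$ arbitrarily far from the base coset. Gluing in a point from Lemma 7.2(b) near these two cosets destroys the period $h$. Thus the points fixed by $h$ are nowhere dense in $Y_{[H]}$.

*Step 3: If $\operatorname{stab}(y)=H$ and $(H',y)$ is $\kappa$-minimal for some $H'$, then so is $(H,y)$.*

Here $H'\le H$. Let $y'\in Y_{[H]}$ differ from $y$ on a finite set $D\subseteq G/H$. Let $F\subseteq G$ be a set of representatives for $B_{k+r}D$. The function $(g,z)\mapsto gz$ identifies $F\times H/H'$ with the preimage of $B_{k+r}D$ in $G/H'$.

Put $K=H\cap F^{-1}B_{k+r}F$, and let $\Phi\subseteq H/H'$ be finite, nonempty and almost invariant under $K$. Let $u\in A^{G/H'}$ equal $y'$ on $F\Phi$ and $y$ elsewhere, and put $y''=\mathsf R(u,y)$. By (4.1):

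- $f(vy'')=f(vy)$ for $v$ outside the preimage of $B_{k+r}D$;
- $f(gzy'')=f(gy')$ for $g\in F$, if $Kz\subseteq\Phi$;
- $f(gzy'')=f(gy)$ for $g\in F$, if $Kz\cap\Phi=\emptyset$.

As $\Phi$ becomes more invariant, the remaining $z$ number $o(|\Phi|)$. Hence
$$-\kappa\le\mathcal E_{H'}(y,y'')=|\Phi|\,\big(\mathcal E_H(y,y')+o(1)\big),$$
and so $\mathcal E_H(y,y')\ge-\kappa$.

Steps 1 and 2 give a point $y$ with stabilizer $H$ such that $(H,y)$ is not $\kappa$-minimal. By Step 3, $y\notin Y(\kappa)$. ∎

**Proposition 7.4.** *There is a thin subshift $Y^0\supseteq\hat\rho(Z)$ with $|X_H|\le|Y^0_H|$ for every $H$ of finite index.*

*Proof.* By Lemma 7.3, some thin subshift meets $Y_{[H]}$ for every $H\in\mathcal S_\infty$. Let $N$ be an available set disjoint from it. Then $Y^{(L)}=\{y:Gy\subseteq B_LN\}$ is thin for every $L$.

Let $H\in\mathcal S$ have large finite index $n$. We make three estimates.

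First, Lemma 6.1 with $T=G/H$ gives $|X_{[H]}|\le e^{-\eta n}|Y_{[H]}|$.

Second, a maximal subset of $G/H$ with mutual distances greater than $L$ has at most $2n/L$ points. For large $L$ we can glue a pattern of $N$ at each of them. Hence $|Y^{(L)}_{[H]}|\ge e^{-Cn/L}|Y_{[H]}|$, with $C$ independent of $L$ and $H$.

Third, let $H'=\langle H,h\rangle$ with $h\notin H$. There are at most $n$ such subgroups. Take a fixed-point-free permutation $\pi$ of $G/H$ that preserves the fibres over $G/H'$. By Lemma 7.2(b), $Y_{[H']}$ omits a pattern of $Y_{[H]}$ on each set $B_m\{v,\pi v\}$. A greedy selection gives a fixed proportion of these sets with disjoint $2r$-neighbourhoods. By Lemma 5.1, $|Y_{[H']}|\le e^{-cn}|Y_{[H]}|$ for a fixed $c>0$.

Choose $L$ with $C/L<\min(c,\eta)$. For all large $n$,
$$|Y^{(L)}_H|\ge\big(e^{-Cn/L}-ne^{-cn}\big)|Y_{[H]}|\ge|X_H|.$$
If $H\notin\mathcal S$, then $X_H\subseteq Z$. Finitely many subgroups $H$ remain. Let $Y^0$ be the union of $\hat\rho(Z)$, $Y^{(L)}$, and the finite sets $GY_H$ for these remaining subgroups. Lemma 7.1 and condition (1) complete the proof. ∎

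## 8. Proof of the embedding theorem

Start with $Y^0$ and apply Lemmas 7.1 and 7.3 alternately. This gives thin subshifts $Y^0\subseteq Y^1\subseteq Y^2$ and available sets $N_1,N_2,N_3$ such that
$$N_i\cap Y^{i-1}=\emptyset\ \ (i=1,2,3),\qquad N_i\cap Y^i\cap Y_{[H]}\neq\emptyset\ \ (i=1,2,\ H\in\mathcal S_\infty).$$
Enlarge the constants of Lemma 7.2 so that $m\ge r$ and each $N_i$ depends only on the coordinates in $B_m$. Also require that both $N_3$ and its complement meet $Y_{[H]}$ for every $H\in\mathcal S$ of index greater than $n_0$.

The next lemma writes information into a map. The difficulty is that the positions used for writing must be recoverable from the image. We therefore first make the image break the relevant symmetries. For free actions, the idea of breaking symmetries on a reserved set of positions appears in [15].

**Lemma 8.1.** *For every finite set $\Xi$ there is $k$ with the following property. Let $\pi$ be a map from $X$ onto a subshift. Let $E,D_1,D_2\subseteq X^{>n_0}$ be $\pi$-preimages of clopen sets, with $\operatorname{dist}(D_1,D_2)>4m$ and $E\preceq\frac1{24k}D_j$ for $j=1,2$. Let $\xi:E\to\Xi$ be continuous and let $\rho_1:X\to Y$ be a map.*

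*Then there is a map $\rho:X\to Y$, with $\rho_e=(\rho_1)_e$ off $B_{3m}(D_1\cup D_2)$, such that $\pi(x)$ and $\rho(x)$ determine $\xi(x)$ for $x\in E$.*

*Proof.* Write $\xi$ as a string of $c\ge1$ bits. Put
$$\Delta=4|B_{2m}|^2,\qquad d=6\cdot4^\Delta,\qquad k=cd^2|B_{4m}|.$$
Apply Proposition 3.6 in $\pi(X)$ and lift the results to $X$. We get an injective transport $E\times[c]\times[d]\to D_2$, with image $O$, and an injective transport
$$O\times B_{4m}\times[d]\to D_1,\qquad(x,h,i)\mapsto\gamma_{h,i}(x)x.$$
Both are determined by $\pi$. Thus each bit is attached to $d$ points of $O$.

Choose requests $p_x$ of shape $B_m$, for $x\in O$, whose patterns define points of $N_3$ exactly when the attached bit is $1$. For $h\in B_{4m}$, let $Q_h$ be the clopen set of $x\in O\cap h^{-1}O$ such that $p_x(gh)\ne p_{hx}(g)$ for some $g$ for which both sides are defined. Every clash is between some $x\in Q_h$ and $hx$. No point of $Q_h$ is fixed by $h$.

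*Breaking symmetries.* Consider the pairs $(x,h)$ with $x\in Q_h$ and $\gamma_{h,i}(hx)=\gamma_{h,i}(x)$ for all $i$. Give each such pair $d$ requests at $x$. With $\gamma=\gamma_{h,i}(x)$, the $i$-th request has shape $B_m\gamma\cup B_m\gamma h$. Its pattern takes different values at $g\gamma$ and $g\gamma h$ for some $g\in B_m$. Lemma 7.2(b) supplies such patterns.

Each of the points $\gamma x$ and $\gamma hx$ determines $(x,h,i)$. So each request makes at most $2|B_{2m}|$ demands, and each point receives at most that many. Hence the clash graph has degrees at most $\Delta$. By Proposition 3.5, we can grant at least one request for each pair. Let $\rho_2$ be the map so obtained from $\rho_1$.

Let $\pi_1(x)$ record $\pi(x)$ and, at every $g$ with $gx\in D_1$, the pattern $\rho_2(gx)|_{B_m}$. We claim that $\pi_1(hx)\neq\pi_1(x)$ for every $x\in Q_h$. Indeed, either $\pi(hx)\ne\pi(x)$, or $(x,h)$ is one of the pairs just treated.

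*Writing.* The compact set $\pi_1(Q_h)$ has no $h$-fixed point. So it has a clopen neighbourhood $Q'_h\subseteq\pi_1(O\cap h^{-1}O)$ with no such point. Join each $w\in Q'_h$ to $hw$. This is a loopless clopen graph on $\pi_1(O)$, with degrees at most $2|B_{4m}|\le\Delta$.

Apply Proposition 3.5 in $\pi_1(X)$. It gives a clopen set $O^*\subseteq O$, determined by $\pi_1$, that has no clashes and contains a point for every bit. Grant the requests $p_x$, $x\in O^*$, in $\rho_2$, and call the result $\rho$.

This changes no symbol on $B_mD_1$. So $\pi(x)$ and $\rho(x)$ determine $\pi_1(x)$, hence the visits of $x$ to $O^*$. Each bit is then read off by testing membership in $N_3$. ∎

*Proof of Theorem 1.4.* Necessity was proved in Section 5. By (2) and Proposition 5.2(a), every embedding is proper on $\mathcal S_\infty$. It remains to construct an embedding that extends $\hat\rho$.

**Step 1: Constants.** Make the following choices in order.

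- Take $\beta$ and $\Sigma$ from Proposition 6.4, and $k$ from Lemma 8.1 for $\Xi=A_X\times\Sigma$.
- Take $a_0$ from Lemma 3.2 for $(3m,\beta/2)$, and put $L=10(a_0+10m)$.
- Take $a_1$ from Lemma 3.2 for $(20L,\beta/2)$.
- Choose $F_0$ with $|B_{a_0+a_1}F_0|\le2|F_0|$, and $a\ge a_1+20L$ with $F_0\subseteq B_a$.
- Put $\epsilon=(96k|B_a||B_{8a}|)^{-1}$, and take $n_1,n,F$ from Proposition 6.4.
- Increase $n_1$ beyond $n_0$ and $a$, so that each member of $\mathcal S$ of index greater than $n_1$ agrees on $B_{8L}$ with a member of $\mathcal S_\infty$.

The subshift $Z'=X\setminus X^{>n_1}$ consists of $Z$ and finitely many finite orbits. By Proposition 7.4, $\hat\rho$ extends orbit by orbit to an embedding $Z'\to Y^0$. Extend this to a map $\phi:X\to Y$.

By compactness there are $k_0$ and a clopen set $U\subseteq X^{>n_1}$ such that, for all $x,x'\notin U$,
$$\phi(x)\notin N_1\cup N_2,\qquad\text{and}\qquad\phi(x)|_{B_{k_0}}=\phi(x')|_{B_{k_0}}\ \Longrightarrow\ x_e=x'_e.\tag{8.1}$$
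Put
$$\ell=\max(n,k_0+5a),\qquad\delta=(48k|B_a||B_\ell|)^{-1},\qquad K=B_{2a+1}\cup F^{-1}B_{2a}.$$
Lemma 6.2 gives a clopen set $\Omega$ with $U\subseteq\Omega\subseteq X^{>n_1}$ and $K\Omega\setminus\Omega\preceq\delta\,\Omega$. We will change $\phi_e$ only on $B_{5a}\Omega$, so the final map will extend $\hat\rho$.

**Step 2: The main code.** Lemma 3.2 gives clopen sets $V_0,V_1$ with
$$V_0\subseteq B_{4a}\Omega\subseteq B_{a_0}V_0,\qquad V_1\subseteq\Omega\subseteq B_{a_1}V_1,$$
such that $P=B_{3m}V_0\cup B_{20L}V_1$ is $(F_0,\beta)$-sparse. Apply Proposition 6.4 to $P$ and $B_{2a}\Omega$, obtaining $\psi$ and $\zeta$. The set
$$E=\{x\in B_{2a}\Omega:\zeta(x)\neq0\}$$
is $(F,\epsilon)$-sparse.

Let $u_e$ equal $\psi_e$ on $B_{2a+r}\Omega$ and $\phi_e$ elsewhere, and put $\rho_0=\mathsf R(u,\phi)$. Then $(\rho_0)_e$ equals $\psi_e$ on $B_{2a}\Omega$ and equals $\phi_e$ off $B_{2a+2r}\Omega$. All later changes take place in $P$.

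**Step 3: Markers.** Call a point of $V_1$ *flagged* if it lies in $B_{3a}E$. Choose requests of shape $B_{3L}$ on $V_1$. Their patterns come from $N_2\cap Y^2$ at flagged points, and from $N_1\cap Y^1$ at the others. The last condition on $n_1$ makes this possible.

Choose a clopen maximal independent set of flagged requests. Extend it to a clopen maximal independent set $C_0\subseteq V_1$, and grant it in $\rho_0$. Each point of $V_1$ is within $7L$ of $C_0$. Each flagged point is within $7L$ of a flagged point of $C_0$.

Next choose requests of shape $B_m$, with patterns from $N_3$, at the points of $V_0$ at distance greater than $3L/2$ from $C_0$. Grant a clopen maximal independent set of these, and call its points *blockers*. Let $\rho_1$ be the resulting map. Since $a_0+4m\le L/10$,
$$\text{every }x\in B_{4a}\Omega\text{ with }\operatorname{dist}(x,C_0)\ge2L\text{ has a blocker within distance }L/10.\tag{8.2}$$
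Define
$$M=\{y\in N_1\cup N_2:B_Ly\cap N_3=\emptyset\},\qquad C=\rho_1^{-1}(M),\qquad C'=\rho_1^{-1}(M\cap N_2).$$

The blockers change nothing on $B_{L+m}C_0$. So $C_0\subseteq C$, and the flagged points of $C_0$ lie in $C'$.

Conversely, let $x\in C$. There is no blocker within $L$ of $x$, so the blockers changed nothing on $B_mx$. If $x\notin B_{4a}\Omega$, then $\rho_1(x)|_{B_m}=\phi(x)|_{B_m}$, contradicting (8.1). Hence, by (8.2), $x$ is within $2L$ of a point of $C_0$. If that point is not flagged, then $\rho_1(x)|_{B_m}$ is a pattern of $Y^1$, and $x\notin C'$. We conclude that
$$C_0\subseteq C\subseteq B_{2L}C_0,\qquad\Omega\subseteq B_aC\subseteq B_{2a}\Omega,\qquad E\subseteq B_{4a}C'\subseteq B_{8a}E.\tag{8.3}$$

**Step 4: Room for writing.** Let $D_1$ and $D_2$ be the sets of points at distance exactly $d_1=10L$ and $d_2=15L$ from $C$. Then $B_{3m}D_j\subseteq P$. For $x\in\Omega$, the connected set $B_ax$ meets $C$. It also meets the complement of $P$, whose points are at distance greater than $18L$ from $C$. Therefore
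$$\Omega\subseteq B_aD_j\qquad(j=1,2).\tag{8.4}$$

We claim that if $\rho_e=(\rho_1)_e$ off $B_{3m}(D_1\cup D_2)$, then $\rho^{-1}(M)=C$ and $\rho^{-1}(M\cap N_2)=C'$.

Only points $x$ with $|\operatorname{dist}(x,C)-d_j|\le2L$ for some $j$ can be affected. These are not in $C$, so we must show that $\rho(x)\notin M$. If $|\operatorname{dist}(x,C)-d_j|>L/5$, put $x'=x$. Otherwise obtain $x'$ by moving $L/2$ steps from $x$ towards $C$. In both cases $x'$ is at distance greater than $L/5$ from $D_1\cup D_2$.

By (8.2), there is a blocker $v$ within $L/10$ of $x'$. It is at distance greater than $4m$ from $D_1\cup D_2$, so $\rho(v)\in N_3$. It is within $L$ of $x$, which proves the claim.

**Step 5: Writing the side information.** Put
$$I=B_aC,\qquad E'=B_{4a}C',\qquad E''=B_\ell(SI\setminus I).$$
By (2.1), (8.3) and the choice of $\Omega$,
$$E'\preceq|B_{8a}|\,E,\qquad E\preceq\epsilon\,K\Omega,\qquad K\Omega\preceq2\,\Omega,\qquad E''\preceq\delta|B_\ell|\,\Omega.$$
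By (8.4), $\Omega\preceq|B_a|\,D_j$. The choices of $\epsilon$ and $\delta$ now give $E'\cup E''\preceq\frac1{24k}D_j$ for $j=1,2$.

Let $\pi(x)$ record the visits of $x$ to $C$ and $C'$. The sets $I,E',E'',D_1,D_2$ are preimages of clopen sets under $\pi$. Apply Lemma 8.1 to $E'\cup E''$, with $\xi(x)=(x_e,\zeta(x))$. We obtain a map $\rho$, and by Step 4 the point $\rho(x)$ determines $\pi(x)$.

**Step 6: Injectivity.** Suppose that $\rho(x)=\rho(x')$, so that $\pi(x)=\pi(x')$. By equivariance, it suffices to show that $x_e=x'_e$. If $x\in E'\cup E''$, this follows from Lemma 8.1. Otherwise $B_\ell x$ is contained in $I$ or is disjoint from $I$, and the same alternative holds for $x'$.

In the first case, let $g\in B_n$. If $gx\in E'$, then $\zeta(gx)=\zeta(gx')$ by Lemma 8.1. If not, both values are $0$, by (8.3). Also $\rho_e=\psi_e$ on $I\setminus P$. So Proposition 6.4(ii) gives $x_e=x'_e$.

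In the second case, $x$ and $x'$ are at distance greater than $k_0+5a$ from $\Omega$. So they lie outside $U$, and their images under $\rho$ and $\phi$ agree on $B_{k_0}$. Now (8.1) gives $x_e=x'_e$. ∎

*Proof of Theorem 1.3.* For a full shift, a subgroup $H$ of infinite index is critical exactly when $h(X_{[H]})\ge\log|A|$. Condition (K) holds because $H$ is the stabilizer of its own indicator function. So (2) implies (1), by Theorem 1.4 and Proposition 5.2(a). For the converse, apply Proposition 5.2(b) to the set of all subgroups of infinite index. ∎

## 9. Virtually polycyclic groups and reduction to the finitely generated case

Every subgroup $H$ of a virtually polycyclic group $G$ is finitely generated. Hence $\operatorname{Sub}(G)$ is countable, and the subgroups containing $H$ form an open set.

**Lemma 9.1.** *Let $G$ be virtually polycyclic and $X\rightsquigarrow Y$. There is a finite conjugation-invariant set $\mathcal C$ of critical subgroups such that every critical subgroup contains a member of $\mathcal C$.*

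*Proof.* Let $(H_n)$ be any sequence of critical subgroups. After passing to a subsequence, we can choose tiles $T_n\subseteq G/H_n$ as in Lemma 5.4. The limit measure is atomic, so it has a critical atom $H$. By invariance, $H$ has finitely many conjugates. For large $n$, some conjugate of $H_n$ contains $H$. So infinitely many $H_n$ contain one and the same critical subgroup with finitely many conjugates.

List all critical subgroups with finitely many conjugates. If no finite part of the list sufficed, we could choose critical subgroups $H_n$ containing none of the first $n$ entries. This contradicts the previous paragraph. Finally, add conjugates. ∎

*Proof of Theorem 1.5.* Conditions (1) and (2) are necessary, so we may assume them. Lemma 9.1 gives the last assertion of the theorem. In particular, $X_{\rm crit}$ and $Y_{\rm crit}$ are subshifts.

Suppose that an embedding $\rho$ extends $\hat\rho$. Proposition 5.2(b), applied to each conjugacy class in $\mathcal C$, shows that $\rho(X_{[H]})=Y_{[H]}$ for all $H\in\mathcal C$. This gives (3).

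Conversely, assume (3). Since $\hat\rho$ preserves stabilizers, $\hat\rho^{-1}(Y_{\rm crit})=Z\cap X_{\rm crit}$. So $\hat\rho$ and the given isomorphism combine to an embedding of $Z^+=Z\cup X_{\rm crit}$.

Let $H=\lim\operatorname{stab}(x_n)$ with $x_n\notin Z^+$. Then $H\le\operatorname{stab}(x_n)$ for large $n$, so $H$ contains no critical subgroup. By (2), $\operatorname{stab}(x_n)=\operatorname{stab}(y_n)$ for some $y_n\in Y$, and $y_n\in Y_{[H]}$ for large $n$. Every $h\notin H$ moves $y_n$ for large $n$, so (K) holds. Now apply Theorem 1.4 to $Z^+$. ∎

Now let $G$ be any countable amenable group. For $\Delta\le G$, let $X^{(\Delta)}=\{x|_\Delta:x\in X\}$, which is a $\Delta$-subshift. As in [12], the embedding problem reduces to these restrictions.

**Proposition 9.2.** *Suppose that $Y$ has the map extension property, $X\rightsquigarrow Y$, and $\hat\rho:Z\to Y$ is an embedding. There is a finite $F\subseteq G$ such that, for every finitely generated $\Delta\supseteq F$, the map $\hat\rho$ induces an embedding $Z^{(\Delta)}\to Y^{(\Delta)}$, and Theorem 1.4 is valid for the restricted subshifts. If $\Delta$ is virtually polycyclic, so is Theorem 1.5.*

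*Moreover, $\hat\rho$ extends to an embedding of $X$ if and only if the induced embedding extends to an embedding of $X^{(\Delta)}$ for some such $\Delta$.*

*Proof.* Let $F$ contain $e$ and coding windows for $\mathsf R$, $\phi_0$, $\hat\rho$ and $\hat\rho^{-1}$. Over $\Delta$, their local rules define a repair map, a map $X^{(\Delta)}\to Y^{(\Delta)}$, and the induced embedding. Our proofs used nothing else from the map extension property.

By (4.1), $Y$ consists of the configurations all of whose shifts restrict to points of $Y^{(\Delta)}$. So an extension over $\Delta$, applied on each coset, is an extension over $G$. Conversely, an extension over $G$ induces one over any $\Delta\supseteq F$ that contains coding windows for it and its inverse. ∎

Since $X\rightsquigarrow Y$ is necessary for an embedding, we obtain necessary and sufficient conditions whenever all finitely generated subgroups of $G$ are virtually polycyclic. This includes all countable abelian groups and all countable locally nilpotent groups.

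## 10. Critical subgroups cannot be treated separately

For abelian groups, [12, Corollary 1.5] asserts that $X$ embeds in $Y$ provided that every subgroup $H$ satisfies one of two alternatives:

- $X_{[H]}$ and $Y_{[H]}$ are isomorphic; or
- $h(X_{[H]})<h(Y_{[H]})$ and $\operatorname{Ker}(Y_{[H]})\le\operatorname{Ker}(X_{[H]})$.

For $H$ of finite index, $X_H$ and $Y_H$ are used instead, and the empty set has entropy $-\infty$.

**Proposition 10.1.** *For $Y=\{0,1\}^{\mathbb Z^2}$, there is a subshift $X$ that satisfies these conditions and does not embed in $Y$.*

We use a known restriction on automorphisms $\varphi$ of $W=\{0,1\}^{\mathbb Z}$. Let $\sigma$ be the shift. Choose a point $z_i$ in each of the nine orbits of length six, and write $\varphi(z_i)=\sigma^{k_i}z_{j(i)}$. The *gyration number* of Boyle and Krieger [4] is the homomorphism $g_6(\varphi)=\sum_ik_i\in\mathbb Z/6\mathbb Z$.

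Kim, Roush and Wagoner [9] proved that automorphisms acting trivially on the dimension group satisfy the sign-gyration compatibility condition. At period six, this says that $g_6$ is $0$ or $3$, according to the parity of the permutation of the orbits of length three. Every automorphism of $W$ is such an automorphism times a power of $\sigma$, and $g_6(\sigma)=9\equiv3$. So $g_6(\varphi)\in\{0,3\}$ for every automorphism $\varphi$ of $W$.

*Proof.* Let $P\subseteq W$ be the set fixed by $\sigma^6$. Let $\alpha:P\to P$ equal $\sigma$ on one orbit of length six and the identity elsewhere. Its gyration number is $1$, so it does not extend to an automorphism of $W$. Choose maps $\alpha_+,\alpha_-:W\to W$ extending $\alpha$ and $\alpha^{-1}$.

Put $H_1=\langle(0,1)\rangle$ and $H_2=\langle(6,1)\rangle$. The formulas
$$\iota_1(z)_{(i,j)}=z_i,\qquad\iota_2(z)_{(i,j)}=z_{i-6j}$$
identify $W$ with $Y_{[H_1]}$ and with $Y_{[H_2]}$. They agree on $P$, which they identify with $Y_{[H_1+H_2]}$. Define $X=X_1\cup X_2\subseteq Y\times Y$, where
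$$X_1=\{(\iota_1z,\ \iota_1\alpha_+z):z\in W\},\qquad X_2=\{(\iota_2\alpha_-z,\ \iota_2z):z\in W\}.$$
Thus $X$ consists of copies of $Y_{[H_1]}$ and $Y_{[H_2]}$, with $z\in P$ in the first copy glued to $\alpha z$ in the second.

If $H\ge H_k$, then $X_{[H]}\subseteq X_k$ and the first alternative holds. Suppose that $H$ contains neither $H_1$ nor $H_2$. If $H$ has finite index, then $X_H=\emptyset\ne Y_H$. If $H$ has infinite index, then $X_{[H]}$ is a union of copies of $Y_{[H+H_1]}$ and $Y_{[H+H_2]}$. Its entropy is then at most $\frac12\log2$, and $\operatorname{Ker}(Y_{[H]})=H$. In both cases the second alternative holds.

An embedding of $X$ would send $X_k$ injectively into $Y_{[H_k]}$. It would therefore induce injective maps $\varphi_1,\varphi_2:W\to W$ with $\varphi_1=\varphi_2\alpha$ on $P$. Injective maps of a full $\mathbb Z$-shift into itself are surjective. So $\varphi_2^{-1}\varphi_1$ would be an automorphism extending $\alpha$, a contradiction. ∎

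The example also contradicts [12, Theorems 1.3 and 1.4] as stated. The proof of [12, Proposition 8.1] extends an embedding over one periodic subsystem at a time. After the first extension, the hypothesis for the next subgroup may no longer hold.
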